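\documentclass[10pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cte}{\mathrm{const}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Complete proper minimal surfaces in convex bodies of $\R^3$: Prescribing the limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be any bounded convex domain of $\R^3$. Let $K\subset\partial D$ be a nonplanar compact set which is either the closure of a connected open set, or a locally connected continuum without local cut points (for instance, a Sierpi\'nski carpet). We prove that every open orientable surface has a complete proper minimal immersion in $D$ whose limit set is exactly $K$.

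We also show that the condition on local cut points is sharp, that a regular Jordan curve is never such a limit set, and that the approximation theorem of Mart\'{\i}n and Morales holds in a smooth bounded domain if and only if the mean curvature of its boundary is positive on a dense set.
\vskip .3cm
\noindent{\em 2020 Mathematics Subject Classification. Primary 53A10; Secondary 49Q05, 53C42, 54F15.}
\end{abstract}

\section{Introduction and background}\label{sec:intro}

Since Nadirashvili \cite{N} answered Calabi's question by constructing a complete minimal disk in a ball, bounded complete minimal surfaces have been found in great variety. Much less is known about where they accumulate. The {\em limit set} $\Lambda(\psi)$ of an immersion $\psi:S\to\R^3$ is the set of limits of sequences $\psi(z_n)$, with $\{z_n\}$ divergent in $S$. An immersion in a bounded domain $D$ is proper exactly when $\Lambda(\psi)\subset\partial D$.

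Mart\'{\i}n and Morales \cite{MM1} constructed complete proper minimal disks in every convex domain. In \cite{MM2} they proved that, if $D$ is bounded, regular and strictly convex, then every regular Jordan curve in $\partial D$, and hence every continuum, can be {\em approximated} in the Hausdorff distance by limit sets of such disks. Alarc\'on \cite{A1} obtained this approximation with maps that are continuous on the closure of their domain. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL1,ADFL2} extended the constructions to all bordered Riemann surfaces and to domains whose boundary has positive mean curvature. In these results, as in the construction of Jordan boundaries in \cite{MN,ADFL1}, the limit set is an outcome of the process and cannot be chosen in advance. To our knowledge, the only set that has been prescribed exactly for a proper immersion is the whole of $\partial D$. This was done by Ferrer, Mart\'{\i}n and Meeks \cite{FMM} for convex domains, in answer to a question of Nadirashvili, and by Alarc\'on \cite{A2} for minimally convex ones.

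Here we replace approximation by equality for a large class of continua, defined in purely topological terms. A {\em hole} is a subset of $\partial D$ which is the intersection of a sequence of closed disks, each in the interior of the preceding one. On a sphere, the holes are the continua with nonempty connected complement. We call $K\subset\partial D$ {\em perforated} if
\begin{equation}\label{eq:K}
K=\overline U-\bigcup_j\Int Z_j,
\end{equation}
where $U\subset\partial D$ is a nonempty connected open set and $\{Z_j\}$ is a countable, possibly empty, family of pairwise disjoint holes contained in $U$. The closure of any connected open set is perforated. So is any Sierpi\'nski carpet and, on a sphere, any nondegenerate locally connected continuum without local cut points (see Section \ref{sec:main}). In particular, $K$ may be nowhere dense and have zero area.

\begin{thmA}
Let $D$ be a bounded convex domain of $\R^3$, not necessarily regular or strictly convex. Let $K\subset\partial D$ be perforated, and let $S$ be an open connected orientable surface. Then there is a complete proper minimal immersion $\psi:S\to D$ with $\Lambda(\psi)=K$ if and only if $K$ does not lie in a plane.
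\end{thmA}

The theorem of \cite{MM2} follows by taking $S=\D$ and, as $K$, a thin closed neighborhood of the curve. One cannot take the curve itself: Proposition \ref{pro:arc} shows that a regular Jordan curve is never the limit set of a complete bounded minimal surface.

The next result measures how sharp the hypothesis on $K$ is. We say that a continuum $K\subset\Sp^2$ is {\em realizable in every position} if, for each homeomorphism $h$ of $\Sp^2$, the set $h(K)$ is the limit set of a complete proper minimal disk in the unit ball. Two components of $\Sp^2-K$ are adjacent if their closures meet. A {\em cluster} is a class of the equivalence relation generated by adjacency. A point $p\in K$ is a {\em local cut point} if it disconnects some connected open subset of $K$.

\begin{thmB}
Let $K\subset\Sp^2$ be a locally connected continuum with more than one point.
\begin{enumerate}[\rm (1)]
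\item Assume that each cluster is finite. Then $K$ is realizable in every position if and only if no finite set disconnects $K$.
\item The closures of all nonempty connected open subsets of $K$ are realizable in every position if and only if $K$ has no local cut points.
\end{enumerate}
\end{thmB}

We also determine the smooth domains in which the theorem of Mart\'{\i}n and Morales is true. The mean curvature $H$ of a boundary is always taken with respect to the inner normal.

\begin{thmC}
For a bounded domain $D\subset\R^3$ with smooth boundary, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item every smooth Jordan curve in $\partial D$ is a Hausdorff limit of limit sets of complete proper minimal disks in $D$;
\item $H>0$ on a dense subset of $\partial D$;
\item every perforated subset of $\partial D$ is the limit set of a complete proper minimal immersion in $D$ of any given open connected orientable surface.
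\end{enumerate}
\end{thmC}

These results fall short of a description of all limit sets. In particular, we do not know whether every continuum which is realizable in every position is perforated. Also, we prescribe the topology of $S$ but not its conformal structure.

The main difficulty is that a surface with limit set $K$ is confined, by the maximum principle, to the minimal hull of $K$. Over each hole there is a forbidden region, which we call a {\em lens}, and for a carpet the lenses accumulate at every point of $K$. The lifting method of \cite{ADFL2} brings the boundary of a compact surface close to $K$ or to the lenses, but it does not move it off the lenses. We do this for one lens at a time. Lemma \ref{lem:lid} covers the lens with an embedded minimal disk, its {\em lid}, and Lemma \ref{lem:abs} slides the boundary along translates of the lid until it reaches the rim. The Riemann--Hilbert deformation used there leaves transition arcs that still cross the lid. An estimate of harmonic measure shows that they can be cut away.

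In the rest of this section we collect the results that we quote. Section \ref{sec:lemmas} contains the lemmas on lenses and deformations. The theorems are proved in Section \ref{sec:main}, together with the obstructions that show their sharpness.

\subsection{Minimal surface background}

A {\em piece} is a minimal immersion $X:M\to\R^3$ of a compact connected oriented surface with nonempty smooth boundary, which extends as a minimal immersion beyond $\partial M$. We give $M$ the induced conformal structure. We write $M<N$ if $M\subset\Int N$ and $N-\Int M$ consists of one annulus for each component of $\partial M$.

Let $V,V'\subset\R^3$ be open. We say that $X$ {\em can be continued through $V$ to $V'$} if, for all $m\in\mathbb N$ and $\varepsilon>0$, there is a piece $X':M'\to\R^3$ with
$$M<M',\qquad \|X'-X\|_{C^m(M)}<\varepsilon,\qquad X'(M'-\Int M)\subset V,\qquad X'(\partial M')\subset V'.$$
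Continuations can be composed. For harmonic maps, $C^m$ approximation on $M$ follows from uniform approximation on a neighborhood of $M$.

Suppose that $M<N$ and that $P\subset\Int N$ is a smooth compact neighborhood of $M$. Take the component of $P$ containing $M$, and add the components of its complement that miss $\partial N$. We get a surface $M'$ with $M<M'$ and $\partial M'\subset\partial P$, which we call the {\em filling} of $P$.

We use four known results about a piece $X:N\to\R^3$.

\begin{enumerate}[(R1)]
\item {\em Mergelyan's theorem} \cite[Theorem 3.6.1]{AFL}. Attach finitely many disjoint arcs to $\partial N$ inside a larger Riemann surface, and extend $X$ smoothly to them as regular curves. The resulting map is a uniform limit of conformal minimal immersions defined on neighborhoods of its domain.

Consequently, if $X(\partial N)\subset V$, then $X$ can be continued through $V$ so that each boundary curve passes as close as we wish to finitely many given points of the component of $V$ containing it. If $V$ is connected, we can also add a band to $N$, preserving orientability, with image in $V$.

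\item {\em Completeness} \cite[Theorem 1.1]{ADFL1}. The map $X$ is a uniform limit on $N$ of continuous maps which are complete conformal minimal immersions on $\Int N$. Consequently, a piece on $M$ with boundary in $V$ can be continued through $V$ so that the intrinsic distance from $M$ to $\partial M'$ is greater than $1$.

\item {\em Lifting} (\cite{ADFL2}, \cite[Lemma 8.4.6]{AFL}). Let $\sigma$ be smooth and strongly $2$-psh (see below) on a domain $G\supset X(N)$. Suppose that $\{a<\sigma<b\}$ is relatively compact in $G$ and contains $X(\partial N)$. Given $a'\in(a,b)$ and $\delta>0$, the map $X$ can be approximated, uniformly on compact subsets of $\Int N$, by conformal minimal immersions $Y:N\to G$ with $\sigma\circ Y>a'$ on $\partial N$ and $\sigma\circ Y>\sigma\circ X-\delta$ on $N$.

\item {\em The Riemann--Hilbert problem} (\cite{ADFL2}, \cite[Theorem 6.4.1]{AFL}). Let $I\subset\partial N$ be a finite union of disjoint compact arcs, none a whole component. Let $\alpha:I\times\overline\D\to\R^3$ be $C^1$, each $\alpha(z,\cdot)$ being a conformal minimal immersion with $\alpha(z,0)=X(z)$. Let $\mu:\partial N\to[0,1]$ be continuous and supported in the interior of $I$. Put $\chi(z,\xi)=\alpha(z,\mu(z)\xi)$ for $z\in I$ and $\chi(z,\xi)=X(z)$ for $z\in\partial N-I$. For every $\varepsilon>0$ and every neighborhood $O$ of $I$ in $N$, there is a conformal minimal immersion $Y:N\to\R^3$ such that:
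\begin{itemize}
\item $\|Y-X\|<\varepsilon$ on $N-O$;
\item $Y(O)$ lies within $\varepsilon$ of $X(O)\cup\chi(\partial N\times\overline\D)$;
\item $Y(z)$ lies within $\varepsilon$ of $\chi(z,\partial\D)$, for all $z\in\partial N$.
\end{itemize}
\end{enumerate}
In (R3) and (R4), $Y$ is of class $C^1$ up to the boundary.

\subsection{Background on minimal convexity}\label{sec:convex}

A continuous function on an open set of $\R^3$ is {\em $2$-psh} if it is subharmonic on every affine plane. A $C^2$ function is {\em strongly $2$-psh} if the two smallest eigenvalues of its Hessian have positive sum. See \cite{HL,ADFL2}. The $2$-psh functions are stable under sums, maxima and mollification. They satisfy the maximum principle and are subharmonic on minimal surfaces. We also recall the following fact.
\begin{quote}
$(*)$ If $f$ is strongly $2$-psh near $p$, there are arbitrarily small embedded minimal disks centered at $p$ on which $f>f(p)$ except at $p$.
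\end{quote}
Indeed, if $\nabla f(p)=0$, take the plane of the two largest eigenvalues. Otherwise, take a minimal surface tangent to the level set whose second fundamental form cancels the traceless part of the tangential Hessian.

A closed set $A$ has the {\em maximum property} at $p\in A$ if no strongly $2$-psh function defined near $p$ has a local maximum on $A$ at $p$. This is White's notion of a $(2,0)$ set \cite{W}. The property at $p$ passes to larger sets, and minimal surfaces have it at interior points. The {\em strong barrier principle} \cite[Theorem 7.3]{W} says the following. Suppose that, inside an open ball, $A$ has the maximum property everywhere and lies in a closed region with smooth connected boundary and $H\ge0$. If $A$ meets this boundary, then it contains it.

We call a bounded open set $G$ {\em minimally convex} if $\R^3-G$ has the maximum property at all its points. Convex domains are minimally convex. So are smooth domains with $H\geq0$, by $(*)$ and the usual maximum principle. Finite intersections of minimally convex sets are minimally convex. Write $d_G=\dist(\cdot,\R^3-G)$. For smooth domains the next lemma is contained in \cite{HL}.

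\begin{lemma}\label{lem:log}
If $G$ is minimally convex, then $-\log d_G$ is $2$-psh on $G$.
\end{lemma}
\begin{proof}
Put $d=d_G$. As $d^2-\|x\|^2$ is concave, $-\log d$ is locally semiconvex. So it suffices to examine its Hessian at almost every point $x$. There $d$ has a second order Taylor expansion and $\nabla d$ is a unit vector in the kernel of the Hessian. The other two eigenvalues satisfy $\mu_1,\mu_2\le1/d$.

Let $a\notin G$ be a nearest point to $x$. For $y\notin G$ we have $d(y+x-a)\le d(x)$. Let $f(y)$ be the Taylor polynomial of order two of $d(y+x-a)-d(x)$ at $a$, minus $\varepsilon\|y-a\|^2$. For any $\lambda>0$, the function $f+\lambda f^2$ has a local maximum on $\R^3-G$ at $a$. Its Hessian at $a$ has eigenvalues $\mu_1-2\varepsilon$, $\mu_2-2\varepsilon$ and $2\lambda-2\varepsilon$. Hence $\mu_1+\mu_2\le0$. The Hessian of $-\log d$ has eigenvalues $d^{-2}$, $-\mu_1/d$, $-\mu_2/d$, and any two of them have nonnegative sum.
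\end{proof}

Until the end of the proof of Theorem \ref{th:main}, $D$ is a bounded domain of one of two types:
\begin{enumerate}[(I)]
\item $D$ is convex;
\item $\partial D$ is smooth and $H>0$ on a dense subset.
\end{enumerate}
In case (I) we assume $0\in D$ and give $\partial D$ the smooth structure obtained by radial projection. From now on, {\em disks} in $\partial D$ are closed and smoothly bounded. The symbol $\cte$ denotes positive constants depending only on $D$.

Let $G\subset D$ be minimally convex and let $t>0$ be small. Mollify $-\log d_G$ with a fixed kernel at scale $t^2$, and add $t\|x\|^2$. This gives a smooth strongly $2$-psh function on $\{d_G>t^2\}$. Let $G_t$ be its open sublevel set at a regular value in $(-\log t,1-\log t)$. Then $\overline{G_t}\subset G$, the boundary $\partial G_t$ is smooth with $H>0$, and $G_t$ contains any given compact subset of $G$ when $t$ is small.

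Consider the case $G=D$. A collar of $\partial D$ is fibered by radial segments in case (I) and by normal segments in case (II). Along them $d_D$ increases inwards at a rate bounded below. Hence $\partial D_t$ crosses each segment once, at an angle bounded below. So each disk $E\subset\partial D$ has a smooth copy $E_t\subset\partial D_t$, which converges to $E$ as $t\to0$ and satisfies $\area(E_t)\le\cte\cdot\area(E)$.

Finally, we use the theorem of Meeks and Yau \cite{MY}. If $E'$ is a smooth disk in $\partial G_t$, then $\partial E'$ bounds a disk $\Sigma$ of least area in $\overline{G_t}$. This disk is embedded and minimal, its interior lies in $G_t$, and it is transverse to $\partial G_t$. The sphere $\Sigma\cup E'$ bounds an open region $R$ whose closure is a $3$-ball. We have $R\subset G_t$, because $\R^3-\overline{G_t}$ has no bounded component: at the point of such a component's closure farthest from the origin, $H$ would be negative.

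\section{Preliminary Lemmas}\label{sec:lemmas}

We first state the four lemmas on which the construction rests. The first two describe the regions that the surface has to avoid. The other two move its boundary.

Let $\cP$ be the set of continuous functions on $\overline D$ which are $2$-psh on $D$. The {\em lens} over an open set $O\subset\partial D$ is
$$L(O)=\bigcup\big\{\{\rho>0\}\;:\;\rho\in\cP,\ \rho\le0\text{ on }\partial D-O\big\}.$$
It is open in $\overline D$ and increases with $O$. Its complement is a relative version of the minimal hull \cite{DF} of $\partial D-O$. For a disk $E$ we write $L(E)=L(\Int E)$. A disk is {\em curved} if it does not lie in a plane; in case (II) all disks are curved. A subset of $\partial D$ is {\em small} if its area is less than $\frac12\area(\partial D)$.

\begin{lemma}[Lens Lemma]\label{lem:lens}
Let $E$ and $E'$ be small curved disks. Then:
\begin{enumerate}[\rm ({a}.1)]
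\item $L(E)\cap\partial D=\Int E$, and $L(E)\cap D$ is minimally convex;
\item $L(E)$ lies within $\cte\sqrt{\area(E)}$ of $E$;
\item if $E\cap E'=\emptyset$, then $L(E)\cap L(E')=\emptyset$;
\item if $E\subset\Int E'$, then $\overline{L(E)}\subset L(E')$.
\end{enumerate}
\end{lemma}

Let $Z$ be a small hole. If $Z$ has a planar neighborhood in $\partial D$, we call it {\em flat} and put $\cL(Z)=Z$. Otherwise we put
$$\cL(Z)=\bigcap_E L(E)=\bigcap_E\overline{L(E)},$$
where $E$ runs over the small disks with $Z\subset\Int E$. The two intersections agree by (a.4). In both cases $\cL(Z)$ is compact, $\cL(Z)\cap\partial D=Z$, and for every small curved disk $E$,
\begin{equation}\label{eq:inout}
Z\subset\Int E\ \Rightarrow\ \cL(Z)\subset L(E),\qquad Z\cap E=\emptyset\ \Rightarrow\ \cL(Z)\cap L(E)=\emptyset.
\end{equation}
It follows that $\cL(Z)\cap\cL(Z')=\emptyset$ for disjoint small holes $Z$ and $Z'$.

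We do not need any regularity of $\cL(Z)$. The next lemma provides a smooth substitute for its boundary.

\begin{lemma}[Lid Lemma]\label{lem:lid}
Let $Z$ be a small hole, $T$ a neighborhood of $\cL(Z)$ in $\overline D$, and $Q\subset D-\cL(Z)$ a compact set. There is a disk $E\subset T$, with $Z\subset\Int E$, such that for each $\eta>0$ there are a minimally convex open set $D'$ and a compact embedded minimal disk $\Sigma$ satisfying:
\begin{enumerate}[\rm ({b}.1)]
\item $Q\subset D'\subset\overline{D'}\subset D-\cL(Z)$;
\item $\Sigma\subset(T\cap D)-\cL(Z)$, and $\partial\Sigma$ lies within $\eta$ of $\partial E$;
\item $\partial D'-\Sigma$ lies within $\eta$ of $\partial D-\Int E$.
\end{enumerate}
Moreover, the relative homology group $H_1(D,D-\cL(Z))$ vanishes.
\end{lemma}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $G\subset D$ be minimally convex, $Q\subset G$ compact, and $\rho\in\cP$. Put $G^+=G\cap\{\rho>0\}$. Every piece $X:M\to G$ with $X(\partial M)\subset G^+$ can be continued through $G^+$ to $G^+-Q$.
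\end{lemma}

The last lemma is the one that takes the boundary off a lid.

\begin{lemma}[Absorption Lemma]\label{lem:abs}
Let $T$ be a union of sets $\{\rho>0\}$ with $\rho\in\cP$. Let $\Sigma\subset D$ be a compact embedded minimal disk with $\partial\Sigma\subset T$, and let $V\subset D$ be an open set containing $\Sigma\cup(T\cap D)$. There is an open set $W$, with $\Sigma\cup(T\cap D)\subset W\subset V$, such that every piece $X:M\to D$ with $X(\partial M)\subset W$ can be continued through $V$ to $T\cap D$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:lens}}

Let $O\subset\partial D$ be open, and put $A=\overline D-L(O)$.

\begin{claim}\label{cl:rossi}
The set $A$ has the maximum property at each of its points in $D\cup O$.
\end{claim}
\begin{proof}
This is the analogue of Rossi's local maximum principle \cite{R}. Suppose it fails at $p$ for a function $f$. Subtracting a small multiple of $\|x-p\|^2$ and adding a constant, we can assume that $f(p)>0$ and $f<0$ on $A\cap\partial B$. Here $B$ is a closed ball centered at $p$, disjoint from $\partial D-O$, near which $f$ is $2$-psh. The compact set $\{f\ge0\}\cap\partial B\cap\overline D$ lies in $L(O)$. Taking maxima and multiples, we find $\rho\in\cP$ with $\rho\ge0$, $\rho=0$ on $\partial D-O$, and $\rho>f$ on $\partial B\cap\overline D$. Replace $\rho$ by $\max(\rho,f)$ in $B$. The new function is in $\cP$ and shows that $p\in L(O)$, a contradiction.
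\end{proof}

\begin{claim}\label{cl:trace}
If no component of $O$ is planar, then $L(O)\cap\partial D=O$.
\end{claim}
\begin{proof}
We may assume that $O$ is connected. Suppose that there is a point $p\in A\cap O$. In case (I), apply the strong barrier principle to a supporting half-space at $p$. Then $A$ contains a neighborhood of $p$ in the supporting plane, and this is also a neighborhood of $p$ in $\partial D$. So $A\cap O$ is open and closed in $O$, and $O$ is planar, which is excluded.

In case (II) the same principle gives $O\subset A$. Let $\delta$ be the signed distance to $\partial D$, negative in $D$. Near a point of $O$ where $H>0$, the function $\delta+\lambda\delta^2$ is strongly $2$-psh for large $\lambda$. It has a local maximum on $A$ at that point, against Claim \ref{cl:rossi}.
\end{proof}

The two claims and the minimal convexity of $D$ give (a.1).

Let $x\in L(E)\cap D$. Choose $\rho\in\cP$ with $\rho(x)>0$ and $\rho\le0$ on $\partial D-\Int E$. Let $\Sigma$ be the Meeks--Yau disk in $\overline{D_t}$ bounded by $\partial E_t$, and let $R$ be the region between $\Sigma$ and $E_t$. For small $t$ we have $x\in D_t$, and $\rho<\rho(x)$ on $\partial D_t-\Int E_t$. By the maximum principle this inequality holds on $\Sigma$, and then on $D_t-R$. Thus $x\in R$.

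Put $a=\area(E)$. We have $\area(\Sigma)\le\area(E_t)\le\cte\cdot a$. By the monotonicity formula, $\Sigma$ lies within $\cte\sqrt a$ of $\partial E_t$. A ball of radius $s$ contained in $R$ satisfies $4\pi s^2\le\area(\partial R)$, since the nearest point projection maps $\partial R$ onto its boundary sphere. So $x$ lies within $\cte\sqrt a$ of $\partial R$, and hence of $E_t$. Letting $t\to0$ we obtain (a.2).

Next, let $\rho'\in\cP$ satisfy $\rho'\le0$ on $E$. By the maximum principle on $\Sigma$ and on $R$, we have $\rho'(x)\le\max_{E_t}\rho'$. Letting $t\to0$ gives $\rho'(x)\le0$. Therefore
\begin{equation}\label{eq:disjoint}
L(E)\cap L(\partial D-E)=\emptyset,
\end{equation}
which implies (a.3). A planar part of a convex surface has at most half of the total area, so Claim \ref{cl:trace} applies to $\partial D-E$. With \eqref{eq:disjoint}, it gives $\overline{L(E)}\cap\partial D\subset E$.

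To prove (a.4), choose $\rho_0\in\cP$ with $\rho_0\geq 0$, $\rho_0=0$ on $\partial D-\Int E'$, and $\rho_0>1$ on $E$. We only have to consider a point $y\in\overline{L(E)}\cap D$. By compactness, there is $\eta>0$ such that $d_D(y)>3\eta$, and $\rho_0>1$ at all points of $\overline D$ which are within $\eta$ of $L(E)$ and within $3\eta$ of $\partial D$. Take $v$ with $\|v\|<\eta$ and $y+v\in L(E)$. Take $\rho\in\cP$ with $\rho\le1$, $\rho\le0$ on $\partial D-\Int E$, and $\rho(y+v)>0$. The functions
$$\max\big(\rho_0,\rho(\cdot+v)\big)\ \text{ on }\{d_D>2\eta\},\qquad\rho_0\ \text{ on }\overline D\cap\{d_D<3\eta\}$$
agree where both are defined. They form an element of $\cP$ which shows that $y\in L(E')$. \qed

\subsection{Proof of Lemma \ref{lem:lid}}

If $Z$ is flat, then $D$ is convex. Take $E$ inside a planar neighborhood of $Z$, with inner normal $n$. For small $t$, the sets $D'=\{d_D>t\}$ and $\Sigma=E+tn$ satisfy (b.1)--(b.3). The last assertion is trivial in this case.

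Otherwise, choose small disks with
$$Z\subset\Int E^1,\qquad E^1\subset\Int E,\qquad E\subset\Int E^2,\qquad\overline{L(E^2)}\subset T-Q.$$
The set $G=L(E^2)\cap D$ is minimally convex. We have $d_G\le d_D$, with equality near $E$. Define $G_t$ and $D_t$ with a common regular value. Then $G_t\subset D_t$, and $E_t\subset\partial G_t$ for small $t$. Let $\Sigma$ be the Meeks--Yau disk {\em in $\overline{G_t}$} bounded by $\partial E_t$. Let $R\subset G_t$ be the region between $\Sigma$ and $E_t$, and put
$$D'=D_t-\overline R,\qquad\text{so that}\qquad\partial D'=\Sigma\cup(\partial D_t-E_t).$$
Each point outside $D'$ lies in $R$, in $\Int\Sigma$ or in $\R^3-D_t$. Hence $D'$ is minimally convex. Since $\overline R\subset G\subset T-Q$, we have $\Sigma\subset T\cap D$, and $Q\subset D'$ for small $t$. The assertions involving $\eta$ also hold for small $t$.

By (a.4), $\overline{L(E^1)}$ misses $\partial D-\Int E$. So it misses $\partial D_t-\Int E_t$ for small $t$. Every function in the definition of $L(E^1)$ is then nonpositive on this last set, hence on $\Sigma$, and hence on $\overline{D'}$. Thus $\overline{D'}$, which contains $\Sigma$, is disjoint from $L(E^1)\supset\cL(Z)$. This proves (b.1)--(b.3).

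Finally, given a relative $1$-cycle of $(D,D-\cL(Z))$, carry out the construction with $Q$ equal to the support of its boundary. For small $t$ its class comes from
$$H_1(\overline{D_t},\overline{D'})\cong H_1(\overline R,\Sigma).$$
This group vanishes, because $\overline R$ is a ball and $\Sigma$ is a disk. \qed

\subsection{Proof of Lemma \ref{lem:lift}}

Extend $X$ to a surface $N$, with $M<N$, so that $X(N)\subset G$ and $\rho\circ X>3\delta$ on $N-\Int M$, for some $\delta\in(0,1)$. Let $\tau=-\log d_G$, choose $c$ with $\tau<c$ on $Q\cup X(N)$, and put $m=\max\rho$. By Lemma \ref{lem:log},
$$\sigma=\rho+\max(\tau-c-1,0)$$
is a $2$-psh exhaustion function of $G$. Let $G_0$ be the component of $\{\sigma<m+4\}$ containing $X(N)$. Take a smooth strongly $2$-psh function $\widetilde\sigma$ near $\overline{G_0}$ with $|\widetilde\sigma-\sigma|<\delta$. Apply (R3) to $\widetilde\sigma$ on $G_0$, with $a=0$, $a'=m+2$ and $b=m+3$. We get $Y:N\to G$, as close to $X$ as we wish near $M$, such that
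$$\sigma\circ Y>0\ \text{ on }N-\Int M,\qquad\tau\circ Y>c+1\ \text{ on }\partial N.$$
Let $P$ be a smooth compact neighborhood of $\{\tau\circ Y\le c\}$ contained in $\{\tau\circ Y<c+1\}$, and let $M'$ be its filling. By the maximum principle $\tau\circ Y<c+1$ on $M'$, so $\rho\circ Y=\sigma\circ Y$ there. On $\partial M'$ we have $\tau\circ Y>c$. Thus $Y|_{M'}$ is the required continuation. \qed

\subsection{Proof of Lemma \ref{lem:abs}}

Let $\varphi:\overline\D\to\Int\Sigma$ be a smooth conformal embedding with $\Sigma-\varphi(\D)\subset T$, and let $\nu$ be its unit normal. Choose $s_0>0$ such that $(w,s)\mapsto\varphi(w)+s\nu(w)$ embeds $\overline\D\times[-s_0,s_0]$, and
$$\varphi(\overline\D)+v\subset V,\qquad\varphi(\partial\D)+v\subset T\qquad\text{whenever }\|v\|\le s_0.$$
Let $W_0$ be the image of $\D\times(-s_0,s_0)$, and put $W=W_0\cup(T\cap D)$.

Let $X$ be as in the statement. A boundary curve which misses $T$ lies in $W_0$, and $W_0$ is connected and meets $T$. So, by (R1), we can assume that $X$ is defined on a surface $N$ with $M<N$, that $X(N-\Int M)\subset W$, and that the image of each component of $\partial N$ meets $T$.

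\medskip
\noindent{\bf Step 1. The deformation.} Cover the compact set $\partial N-X^{-1}(T)$ by the interior of a finite union $I\subset\partial N\cap X^{-1}(W_0)$ of disjoint compact arcs. For $z\in I$, write $X(z)=\varphi(w)+s\nu(w)$, with $w=w(z)$ and $s=s(z)$, and define
$$\alpha(z,\xi)=\varphi\Big(\frac{\xi+w}{1+\overline w\xi}\Big)+s\nu(w).$$
These disks lie in $V$, their boundaries lie in $T$, and $\alpha(z,0)=X(z)$. Taking a finite maximum, we find $\rho\in\cP$ with $\{\rho>0\}\subset T$ and
$$\rho>0\quad\text{on}\quad X(\overline{\partial N-I})\cup\alpha(I\times\partial\D).$$
Put $m=\max\rho$. Around each endpoint of $I$ take a conformal chart onto the half-disk $\{|\zeta|\le1,\ \operatorname{Im}\zeta\ge0\}$, in which $I$ corresponds to $[0,1]$. We choose these half-disks pairwise disjoint, disjoint from $M$, and so small that $\rho\circ X>2c$ on them, for some $c>0$. Let $J\subset I$ be the union of the segments $[0,\frac14]$. Take $\mu$ as in (R4), with $\mu=1$ on $I-J$.

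In each chart, let $C^\pm$ be the closed upper half-disk with center $\pm\frac12$ and radius $\frac18$. Let $p^\pm=\pm\frac12+\mathrm iy\in C^\pm$, where $y>0$ is so small that the harmonic measure of the semicircle of $C^\pm$ at $p^\pm$ is less than $c/m$.

Now apply (R4), with a neighborhood $O$ of $I$ whose closure misses $M$ and all the segments $[p^-,p^+]$. For small $\varepsilon$ we get $Y:N\to D$, close to $X$ near $M$, with $Y(N-\Int M)\subset V$. The continuous subharmonic function $u=\rho\circ Y$ satisfies
$$u\le m\ \text{ on }N,\qquad u>0\ \text{ on }\partial N-J,\qquad u>c\ \text{ on }[p^-,p^+].$$

\noindent{\bf Step 2. Cutting away the arcs $J$.} The component of $\{u>0\}\cap C^\pm$ containing $p^\pm$ meets the diameter of $C^\pm$. If not, the function equal to $u$ on this component, and to $0$ on the rest of $C^\pm$, would be continuous, subharmonic and zero on the diameter. This would give $u(p^\pm)<m\cdot c/m=c$.

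So in each chart there is a path in $\{u>0\}$ which starts on $[-\frac58,-\frac38]$, passes through $p^-$ and $p^+$, and ends on $[\frac38,\frac58]$. These paths separate $J$ from $M$. The compact set $M\cup\{u\le0\}$ misses them, and it meets $\partial N$ only in $J$. Hence its component containing $M$ misses $\partial N$.

We can therefore split $M\cup\{u\le0\}$ into disjoint compact sets $A$ and $A'$, with $M\subset A\subset\Int N$. Let $P\subset\Int N-A'$ be a smooth compact neighborhood of $A$, and let $M'$ be its filling. Then $u>0$ on $\partial M'$, so $Y(\partial M')\subset T$. Thus $Y|_{M'}$ is the required continuation. \qed

\section{Proof of the main Theorems}\label{sec:main}

All the existence statements of the introduction come from the following result.

\begin{theorem}\label{th:main}
Let $K\subset\partial D$ be perforated. Assume that $D$ is of type {\rm(II)}, or that $D$ is of type {\rm(I)} and $K$ is not planar. Then every open connected orientable surface $S$ has a complete proper minimal immersion $\psi:S\to D$ with $\Lambda(\psi)=K$.
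\end{theorem}

\begin{proof}
Write $K$ as in \eqref{eq:K}. Adding holes reduced to a point if necessary, we assume that there are infinitely many holes $Z_1,Z_2,\dots$ For $k\geq0$ put
$$U_k=U-(Z_1\cup\dots\cup Z_k).$$
Each hole has a basis of neighborhoods which are disks, so $U_k$ is a connected open set. Moreover $\bigcap_k\overline{U_k}=K$.

The holes are disjoint, so $\area(Z_j)\to0$. Replacing $U$ by some $U_k$ and renumbering, we can choose numbers $a_k\searrow0$ with $a_0<\frac12\area(\partial D)$ and $\area(Z_j)<a_k$ for all $j>k$. Let $\mathcal E_k$ be the family of curved disks $E\subset U_k$ with $\area(E)<a_k$. Define
$$T_k=\bigcup_{E\in\mathcal E_k}L(E),\qquad\cL_j=\cL(Z_j),\qquad\Omega=D-\bigcup_j\cL_j,\qquad\Omega_k=T_k\cap\Omega.$$

\begin{claim}\label{cl:T}
The sets $T_k$ decrease, and:
\begin{enumerate}[\rm (i)]
\item $T_k\cap\partial D=U_k$ and $\bigcap_k\overline{T_k}=K$;
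\item $\cL_j\cap T_k=\emptyset$ if $j\le k$, and $\cL_j\subset T_k$ if $j>k$;
\item each compact subset of $T_k$ lies in a set $\{\rho>0\}$, with $\rho\in\cP$, whose closure is contained in $T_k$;
\item $T_k\cap D$ is connected.
\end{enumerate}
\end{claim}
\begin{proof}
The set $U_k$ is connected and not planar, so it contains a point with no planar neighborhood. Any disk in $U_k$ can be made curved by adding a finger of arbitrarily small area which covers that point. Hence each point of $U_k$, and each $Z_j$ with $j>k$, lies in the interior of a member of $\mathcal E_k$. Now (i) follows from (a.1) and (a.2), and (ii) from \eqref{eq:inout}.

Each member of $\mathcal E_k$ lies in the interior of another one. So (iii) follows from (a.4), by taking a finite maximum.

By the maximum principle, each component of a set $\{\rho>0\}$, $\rho\in\cP$, meets $\partial D$. As $U_k$ is connected, so is $T_k$. Since $T_k$ is a topological manifold with boundary, its interior $T_k\cap D$ is connected too.
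\end{proof}

\begin{claim}\label{cl:Omega}
The set $\Omega$ is open and minimally convex, and a piece in $D$ whose boundary lies in $\Omega$ is contained in $\Omega$. Each $\Omega_k$ is nonempty and connected, and $K$ lies within $\cte\sqrt{a_k}$ of $\Omega_k$.
\end{claim}
\begin{proof}
The sets $\cL_j\cap D$ are pairwise disjoint and closed in $D$. By Claim \ref{cl:T} they form a locally finite family. So $\Omega$ is open.

Consider a piece in $D$ whose boundary misses $\cL_j$, where $Z_j$ is not flat. By compactness, its boundary misses $L(E)$ for some small disk $E$ around $Z_j$. By the maximum principle the whole piece misses $L(E)$, and hence $\cL_j$. This proves the assertion about pieces. Together with $(*)$, it shows that $\R^3-\Omega$ has the maximum property at its points in $D$. Hence $\Omega$ is minimally convex.

By excision and Lemma \ref{lem:lid},
$$H_1(T_k\cap D,\Omega_k)\cong\bigoplus_{j>k}H_1(D,D-\cL_j)=0.$$
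So $H_0(\Omega_k)$ injects into $H_0(T_k\cap D)$, and $\Omega_k$ is connected.

Let $p\in K\cap U_k$, and suppose that $p\notin\overline\Omega$. Then $p$ has a neighborhood $B$ in $\overline D$ such that $B\cap D$ is connected and covered by the $\cL_j$. It must lie in just one of them. This gives $p\in\Int Z_j$, which is false. As $T_k$ is a neighborhood of $p$, we conclude that $K\cap U_k\subset\overline{\Omega_k}$.

Any other point of $U_k$ lies in $\Int Z_j$ for some $j>k$. As $\area(Z_j)<a_k$, it is within $\cte\sqrt{a_k}$ of the frontier of $Z_j$, which is contained in $K\cap U_k$. Since $K\subset\overline{U_k}$, the remaining assertions follow.
\end{proof}

\begin{claim}\label{cl:step}
Every piece $X:M\to\Omega$ with $X(\partial M)\subset\Omega_k$ can be continued through $\Omega_k$ to $\Omega_{k+1}$.
\end{claim}
\begin{proof}
Choose $\rho\in\cP$, positive on $X(\partial M)$, such that $F=\overline{\{\rho>0\}}\subset T_k$. Apply Lemma \ref{lem:lid} to $Z=Z_{k+1}$, $T=T_k$ and $Q=X(M)$. The compact sets $\partial E$ and $F\cap(\partial D-\Int E)$ lie in $U_{k+1}\subset T_{k+1}$. So, if $\eta$ is small enough,
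$$\partial\Sigma\subset T_{k+1},\qquad F\cap\partial D'\subset\Sigma\cup T_{k+1}.$$
Let $W$ be given by Lemma \ref{lem:abs} for $T_{k+1}$, $\Sigma$ and $V=(T_k\cap D)-\cL_{k+1}$.

The set $G=\Omega\cap D'$ is minimally convex and contains $X(M)$. By (b.1), $\partial G\subset\partial D'\cup\bigcup_{j\ne k+1}\cL_j$. Claim \ref{cl:T}(ii) then gives
$$F\cap\partial G\subset\Sigma\cup(T_{k+1}\cap D)\subset W.$$
Hence $(F\cap\overline G)-W$ is a compact subset of $G$. By Lemma \ref{lem:lift}, $X$ can be continued through $G\cap\{\rho>0\}\subset V$ to $W$. By Lemma \ref{lem:abs}, it can then be continued through $V$ to $T_{k+1}\cap D$. We obtain a piece $Y:N\to D$, close to $X$ on $M$, with
$$Y(M)\subset\Omega,\qquad Y(N-\Int M)\subset V,\qquad Y(\partial N)\subset T_{k+1}.$$

This piece may enter the sets $\cL_j$ with $j>k+1$, so we cut it once more. Since $V-T_{k+1}\subset\Omega$, the compact set $M\cup Y^{-1}(D-T_{k+1})\subset\Int N$ is mapped into $\Omega$. Let $P\subset\Int N$ be a smooth compact neighborhood of it with $Y(P)\subset\Omega$, and let $M'$ be the filling of $P$. Then $Y(\partial M')\subset\Omega_{k+1}$. By Claim \ref{cl:Omega}, $Y(M')\subset\Omega$, and so $Y(M'-\Int M)\subset\Omega_k$.
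\end{proof}

Exhaust $S$ by compact connected subsurfaces $S_0\subset S_1\subset\cdots$, where $S_0$ is a disk and $S_k$ is obtained from $S_{k-1}$ by adding at most one band and then a collar. We construct pieces $X_k:S_k\to\Omega$ such that:
\begin{enumerate}[(I$_k$)]
\item $X_k(\partial S_k)\subset\Omega_k$;
\item $X_k(S_k-\Int S_{k-1})\subset\Omega_{k-1}$;
\item each point of $\overline{\Omega_{k-1}}$ is at distance less than $1/k$ from $X_k(S_k-\Int S_{k-1})$;
\item the distance from $S_{k-1}$ to $\partial S_k$, in the metric of $X_k$, is greater than $1$;
\item $\|X_k-X_{k-1}\|_{C^{k+1}(S_{k-1})}<\varepsilon_k$.
\end{enumerate}
Here $\varepsilon_k\in(0,2^{-k})$ can be chosen freely once $X_{k-1}$ is known.

Let $X_0$ be a small planar disk in $\Omega_0$. Suppose that $X_{k-1}$ is given. Since $\Omega_{k-1}$ is connected, (R1) lets us add the band, if there is one, and reach a sufficiently dense finite subset of $\Omega_{k-1}$. We then use (R2), with $V=\Omega_{k-1}$, and finally Claim \ref{cl:step}. The resulting surface is diffeomorphic to $S_k$ by a map which is the identity on $S_{k-1}$. If all the approximations are close enough, this defines $X_k$.

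Being an immersion of $S_k$ in $\Omega$ which satisfies (II$_k$)--(IV$_k$) is a $C^1$-open condition. So, if the $\varepsilon_k$ decrease fast enough, the $X_k$ converge smoothly on compact sets to a minimal immersion $\psi:S\to\Omega$ which satisfies (II$_k$)--(IV$_k$) for all $k\geq1$. It is complete by (IV$_k$). By (II$_k$), $\Lambda(\psi)\subset\bigcap_k\overline{T_k}=K$; in particular $\psi:S\to D$ is proper. By (III$_k$) and Claim \ref{cl:Omega}, $K\subset\Lambda(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Sufficiency is contained in Theorem \ref{th:main}. If the limit set of a bounded minimal surface lies in a plane, then so does the surface, by the maximum principle. A bounded planar surface is not complete.
\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem \ref{th:main} gives (2)$\Rightarrow$(3). Thin closed neighborhoods of a curve give (3)$\Rightarrow$(1).

The implication (1)$\Rightarrow$(2) is the barrier argument at the end of \cite{MM2}. Suppose that $H\le0$ near $p\in\partial D$. In a small ball $B$ around $p$, write $D$ as $\{x_3>f(x_1,x_2)\}$. By (1) there is a proper minimal disk with limit set in $B$, and by the convex hull property it lies in $B$. On this disk $x_3-f$ is positive and tends to zero along divergent sequences, so it attains a maximum. The strong maximum principle, applied to a translate of the graph of $f$, makes $x_3-f$ constant on the disk. This is absurd.
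\end{proof}

We now turn to the obstructions. Both use the standard fact that a geodesic ball of radius $s$ in a complete minimal surface has area at least $\pi s^2$. They also use the next lemma, in which $\Delta$ is the Laplacian of the surface.

\begin{lemma}\label{lem:flux}
Let $\psi:S\to\R^3$ be a bounded minimal immersion with limit set $K$, and let $B$ be a closed ball with $\partial B$ transverse to $\psi$. Let $u$ be continuous near $B$, and of class $C^2$ with bounded gradient on $\{u>0\}$. Assume that $u\le0$ on $K\cap B$, that $u<0$ on $K\cap\partial B$, and that $\Delta(u\circ\psi)\ge0$ on $S^+=\psi^{-1}(B\cap\{u>0\})$. Then $\int_{S^+}\Delta(u\circ\psi)<\infty$.
\end{lemma}
\begin{proof}
The preimage of a compact set disjoint from $K$ is compact. Apply the divergence theorem on $\psi^{-1}(B\cap\{u\ge\eta\})$, for generic $\eta>0$. The boundary term on $\{u=\eta\}$ is nonpositive. The other term is at most $\sup\|\nabla u\|$ times the length of the compact set $\psi^{-1}(\partial B\cap\{u\ge0\})$. Let $\eta\to0$.
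\end{proof}

\begin{proposition}\label{pro:arc}
Let $K$ be the limit set of a complete bounded minimal immersion $\psi$. Then no nonempty open subset of $K$ is contained in a regular $C^2$ arc.
\end{proposition}
\begin{proof}
Suppose that $0\in K$ and that, near $0$, $K$ lies in the arc $x_1=f(x_3)$, $x_2=g(x_3)$, with $f'(0)=g'(0)=0$. The function $\phi=(x_1-f)^2+(x_2-g)^2$ has Hessian $\operatorname{diag}(2,2,0)$ at $0$. For a small generic radius $s$, and then for small $\varepsilon>0$, the function
$$u=\phi-\varepsilon\max(\|x\|^2-s^2/4,0)^3$$
satisfies the hypotheses of Lemma \ref{lem:flux} on $\overline{\B(0,s)}$, with $\Delta(u\circ\psi)\ge1$. The preimage of the arc has zero area, so $\psi^{-1}(\B(0,s/2))$ has finite area. But $0\in K$ and $\psi$ is complete, so this set contains infinitely many disjoint geodesic balls of radius $s/4$.
\end{proof}

\begin{proposition}\label{pro:cusp}
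A continuum $K\subset\Sp^2$ which is disconnected by a finite set is not realizable in every position.
\end{proposition}
\begin{proof}
By the plane separation theorem \cite[Chapter VI]{Wh}, there is a Jordan curve which meets $K$ in a finite set and separates two points of $K$. By Schoenflies' theorem we may assume that it is the equator $\{x_3=0\}$.

Let $\omega(s)$ be the largest difference in longitude between a point of $K$ of latitude in $[-s,s]$ and the nearest equatorial point of $K$. Then $\omega(s)\to0$ as $s\to0$. Change the latitude by an odd increasing homeomorphism $\beta$ with $\beta(s)^3\ge\omega(s)$ for small $s>0$. We show that, in this position, $K$ is not the limit set of a complete proper minimal disk $\psi$ in the unit ball.

Suppose that it is. The harmonic function $x_3\circ\psi$ takes both signs. Its zero set is a locally finite graph without endpoints or cycles, so it contains a divergent path $\gamma$. The limit set of $\psi\circ\gamma$ is a connected subset of the finite set $K\cap\{x_3=0\}$, hence a single point $p$.

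Move the origin to $p$. Let $r=\|x\|$, and let $d$ be the distance to the $x_3$-axis, which is tangent to the sphere. By the choice of $\beta$,
\begin{equation}\label{eq:cusp}
d\le x_3^2\quad\text{on $K$, near $p$.}
\end{equation}
Let $e$ be the Euclidean gradient of $d$, let $n$ be the unit normal of the surface, and put $q=\langle e,n\rangle^2+n_3^2$. Then $|\langle x,n\rangle|\le r\sqrt q$, and on the surface
$$\Delta d=\frac qd,\quad\|\nabla d\|^2\ge1-q,\quad\Delta x_3^2\le2,\quad\Delta r\ge\frac1r,\quad|\langle\nabla d,\nabla r\rangle|\le\frac dr+q.$$
So $u=d+d^{3/2}-2x_3^2$ satisfies $\Delta u\ge q/d+\frac34d^{-1/2}-4$. By \eqref{eq:cusp}, $u<0$ on $K-\{p\}$ near $p$. Take a small generic closed ball $B$ centered at $p$; all integrals below are over parts of $\psi^{-1}(B)$. Since $u>0$ where $d\geq2r^2$, Lemma \ref{lem:flux} gives
\begin{equation}\label{eq:int1}
\int_{\{d\ge2r^2\}}\Big(\frac qd+\frac1{\sqrt d}\Big)<\infty.
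\end{equation}

Let $\chi=g(d/r^2)$, where $g\geq0$ is smooth, $g=0$ on $(-\infty,2]$ and $g=1$ on $[3,\infty)$. Where $\nabla\chi\ne0$ we have $2r^2\le d\le3r^2$. Hence
$$|\langle\nabla\chi,\nabla r\rangle|\le\cte\Big(\frac d{r^3}+\frac q{r^2}\Big)\le\cte\Big(\frac1{\sqrt d}+\frac qd\Big).$$
Let $\theta(r)\in[0,1]$ be smooth, nondecreasing and zero near $r=0$. By \eqref{eq:cusp}, the field $\chi\theta\nabla r$ has compact support in $\psi^{-1}(B)$. Its divergence is at least $\chi\theta/r-|\langle\nabla\chi,\nabla r\rangle|$, and its flux through $\psi^{-1}(\partial B)$ is bounded independently of $\theta$. Letting $\theta\to1$ and using \eqref{eq:int1}, we get
\begin{equation}\label{eq:int2}
\int_{\{d\ge r/2\}}\frac1r<\infty.
\end{equation}

Along $\gamma$ we have $d=r$. So, for $y$ in a tail of $\gamma$, the geodesic ball with center $y$ and radius $r(y)/4$ is mapped into $B\cap\{d\ge r/2\}$. The integral of $1/r$ over it is at least $\pi r(y)/20$. By Vitali's lemma, there is a disjoint family of these balls whose fivefold enlargements cover the tail. By \eqref{eq:int2}, their radii have finite sum. As the tail is connected, it has finite intrinsic diameter. This is impossible for a divergent path in a complete surface.
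\end{proof}

\begin{proof}[Proof of Theorem B]
Being perforated is invariant under homeomorphisms of $\Sp^2$, and the ball is of type (II). So perforated sets are realizable in every position. We use two classical facts about a locally connected continuum in $\Sp^2$ \cite[Chapter VI]{Wh}. The diameters of its complementary domains $B_i$ tend to zero if there are infinitely many. If it has no cut point, each $\overline{B_i}$ is a closed topological disk.

(1) Necessity is Proposition \ref{pro:cusp}. Assume that no finite set disconnects $K$. Form the bipartite graph whose vertices are the disks $\overline{B_i}$ and the points common to two or more of them, with edges given by incidence. A cycle would yield a Jordan curve which meets $K$ in a finite set and crosses some $B_i$ along a single crosscut. This curve has points of $\partial B_i\subset K$ on both sides, contrary to our assumption.

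So the graph has no cycles. The union $Z$ of the closed disks of a cluster is then built by adding finitely many disks, each meeting the union of the previous ones in one point. By Janiszewski's theorem $Z$ does not separate the sphere, so it is a hole. Its interior is the union of the domains of the cluster. Different clusters give disjoint holes. Thus $K$ is perforated, with $U=\Sp^2$.

(2) Suppose that $p$ disconnects a connected open set $V\subset K$. Choose a connected open set $V'$ with $p\in V'\subset\overline{V'}\subset V$. Then $p$ disconnects $\overline{V'}$, and Proposition \ref{pro:cusp} applies.

Conversely, assume that $K$ has no local cut points. The closed disks $Z_i=\overline{B_i}$ are pairwise disjoint, because a common point of two of them would be a local cut point. Let $V\subset K$ be nonempty, connected and open. Call $Z_i$ {\em inner} if $\partial Z_i\subset V$, and {\em outer} otherwise. Let $U$ be the complement of the union of $K-V$ and the outer disks. Since the diameters tend to zero, $U$ is open, and each compact subset of $V$ has a neighborhood which meets only finitely many outer disks.

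Any two points of $V$ are joined by an arc in $V$. This arc can be pushed into $U$ by an arbitrarily small displacement, supported in thin collars of those finitely many disks. Hence $V\subset\overline U$, and $V\cap U$ lies in one component of $U$. As $U$ is the union of $V\cap U$ and the inner disks, it is connected, and
$$\overline V=\overline U-\bigcup_{Z_i\text{ inner}}\Int Z_i.$$
So $\overline V$ is perforated.
\end{proof}

\end{document}
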